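\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sm}{\mathfrak{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vx}[1]{\mathtt{#1}}
\newcommand{\bs}{\boldsymbol}

\title{Lattice Models and Hamiltonian Operators, One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hardt says that a six-vertex model with charge modulo $n$ matches a Hamiltonian operator on a twisted $q$-Fock space exactly when its weights satisfy the generalized free fermion condition. The partition function is then a supersymmetric Schur or LLT polynomial. We give a short proof for all $n\ge 1$ at once. The Boltzmann weights are the coefficients of an identity in the $q$-wedge algebra, and applying this identity once in each column produces the row transfer matrix. The converse needs only two particles. We also show that one further assertion in Hardt's statement, that all supersymmetric LLT polynomials with nonzero parameters arise in this way, fails for $n\ge2$, and we prove it for a larger model.
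\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of moving particles along a line. One is a row of the six-vertex model, whose horizontal edges may carry a \emph{charge} in $\Z/n\Z$. The other is a Hamiltonian operator $e^H$, $H=\sum_{k\ge1}s_kJ_k$, on a Fock space, where the current operator $J_k$ displaces one particle by $kn$ sites. The two \emph{match} when the partition functions of the model are, up to a scalar, the matrix entries of the operator.

For $n=1$, matching pairs were found by Zinn-Justin \cite{ZJ}, Brubaker and Schultz \cite{BS}, and Korff \cite{Korff}. Brubaker, Buciumas, Bump, and Gustafsson \cite{BBBG} found one for every $n$, using twists of the $q$-Fock space of Kashiwara, Miwa, and Stern \cite{KMS}. Hardt then classified the matching pairs. We reprove his main result \cite[Theorems~1.1 and~1.4]{Hardt}.

\begin{theorem}[Theorems \ref{matching} and \ref{partition-function}]\label{main}
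Let $n\ge1$.
\begin{enumerate}
\item[(a)] A six-vertex model with charge, or its dual, matches a Hamiltonian operator on a metaplectic Fock space if and only if its weights satisfy the generalized free fermion condition. For $n=1$ these are classical Fock space and the usual free fermion condition.
\item[(b)] The partition function of such a model is an explicit monomial times a skew supersymmetric LLT polynomial. For $n=1$ this polynomial is a skew supersymmetric Schur function.
\end{enumerate}
\end{theorem}

Theorem~1.4(b) of \cite{Hardt} adds that every supersymmetric LLT polynomial with nonzero parameters is obtained. We do not prove this, because it is false for $n\ge2$ (Proposition~\ref{counterexample}). Only the specialization found in \cite{BBBG} occurs. The assertion becomes true if a horizontal edge may hold several particles of distinct charges (Proposition~\ref{all-LLT}).

The earlier proofs go as follows. For $n=1$, Hardt uses Wick's theorem and evaluates the resulting determinant block by block. Bump, Hardt, and Scrimshaw \cite{BHS}, who also allow column parameters, combine a one-particle calculation with Naprienko's Lindstr\"om--Gessel--Viennot lemma for the six-vertex model \cite{Naprienko}. These determinants are not available for $n\ge2$. There Hardt follows \cite[\S4]{BBBG}, whose methods are also adapted in \cite{BBBG2}. He commutes a creation operator past $n+1$ columns of the transfer matrix, by means of two tables of sixteen cases each, extends this to the whole row, and finishes with an induction.

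Our proof uses no determinants and no commutation relations for the transfer matrix. We regard $e^H$ as an automorphism of the $q$-wedge algebra and expand the image of a monomial from left to right. At each stage there is at most one unexpanded factor left over from earlier columns, and this factor is the spin on the horizontal edge. Moving it past a column is an identity whose coefficients are the Boltzmann weights (Lemma~\ref{local}). The identity follows from the two simplest wedge relations. The only results we import are those that construct the Fock space and its current operators.

Several ingredients have earlier sources. The combinations $u_k-tu_{k-n}$ behind \eqref{two-bases}, and their behavior under $e^H$, come from the operators $\rho_k^*(t)$ of \cite[\S4]{BBBG} and \cite[\S10]{Hardt}. Pushing a local relation along a row is a standard device, familiar from Baxter's train argument \cite{Baxter} and the matrix product ansatz \cite{DEHP}. Testing the converse on a few particles is Hardt's approach, and the one-particle test and the second test in Proposition~\ref{necessity} are his.

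Section~\ref{fock-section} sets up the Fock spaces, and Section~\ref{model-section} defines the lattice models and states Theorem~\ref{main}(a) precisely. The proof is in Section~\ref{proof-section}. Section~\ref{LLT-section} deduces Theorem~\ref{main}(b) and determines which polynomials occur.

\section{Fock Spaces and Hamiltonian Operators}\label{fock-section}

\subsection{Metaplectic Fock spaces}

Fix $n\ge1$, a number $v=q^2\in\C^\times$, and a function $g:\Z/n\Z\to\C^\times$ with
\[
g(0)=-v,\qquad g(a)g(-a)=v\quad(a\ne0).
\]
The \emph{$q$-wedge algebra} $\Lambda$ has generators $u_j$, $j\in\Z$. We write its product without the symbol $\wedge$. For $l\le m$, the relations are $u_lu_m=-u_mu_l$ if $l\equiv m \pmod n$, and otherwise
\begin{align}\label{wedge}
u_lu_m=g(l-m)u_mu_l+(v-1)\big(&u_{m-i}u_{l+i}+g(l-m)u_{m-n}u_{l+n}\\
&+v\,u_{m-n-i}u_{l+n+i}+v\,g(l-m)u_{m-2n}u_{l+2n}+\cdots\big).\notag
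\end{align}
Here $0<i<n$ and $i\equiv m-l$. The sum in parentheses includes only the terms that are \emph{normally ordered}, meaning that their indices strictly decrease. In particular,
\begin{equation}\label{short}
u_j^2=0,\qquad u_lu_m=g(l-m)\,u_mu_l\quad\text{if }0<m-l<n.
\end{equation}

The construction of the Fock space in \cite{KMS}, and with the twist $g$ in \cite[\S2]{BBBG}, consists of the following facts.
\begin{itemize}
\item Repeated use of the relations \emph{straightens} any monomial into a combination of normally ordered monomials $u_\nu=u_{\nu_1}\cdots u_{\nu_\ell}$, and these form a basis of $\Lambda$.
\item For $k\ne0$, the map $u_j\mapsto u_{j-kn}$ extends to a derivation $J_k$ of $\Lambda$.
\item The \emph{metaplectic Fock space} $\F=\F(g)$ has a basis of normally ordered semi-infinite monomials whose indices are eventually consecutive. The algebra $\Lambda$ acts on it by left multiplication and straightening, and $J_k$ acts by the Leibniz rule.
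\end{itemize}
These facts amount to Laurent polynomial identities in the values of $g$, so the parameters need not be generic. When $n=1$, $\Lambda$ is an exterior algebra and $\F$ is classical Fock space.

The \emph{degree} of a monomial is the sum of its indices. Straightening preserves the degree, and it keeps all indices between the smallest and the largest of the original ones.

\subsection{Hamiltonians}

Given scalars $s_1,s_2,\dots$, put $H_\pm=\sum_{k\ge1}s_kJ_{\pm k}$. We allow infinite sums of homogeneous elements, with degrees bounded above for $H_+$ and below for $H_-$. The exponential of a derivation is an algebra automorphism. Thus $e^{H_+}$ is the automorphism given by
\begin{equation}\label{auto}
e^{H_+}(u_j)=\sum_{r\ge0}h_ru_{j-rn},\qquad\text{where}\quad\sum_{r\ge0}h_rt^r=\exp\sum_{k\ge1}s_kt^k.
\end{equation}

Let $|\emptyset\rangle=u_{-1}u_{-2}\cdots$. For a strict partition $\lambda=(\lambda_1>\dots>\lambda_\ell\ge0)$, let $|\lambda\rangle=u_\lambda|\emptyset\rangle$, and let $\langle\lambda|$ extract the coefficient of $|\lambda\rangle$. Write $P_{M,\ell}$ for the set of strict partitions with $\ell$ parts, all at most $M$, and $V_{M,\ell}$ for the span of the corresponding vectors. For $\lambda\in P_{M,\ell}$, set $\lambda^\vee=(M-\lambda_\ell,\dots,M-\lambda_1)$.

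The next lemma lets us work with finite wedges, and with $H_+$ only.

\begin{lemma}\label{finite}
The operator $e^{H_+}$ preserves $V_{M,\ell}$. For $\lambda,\mu\in P_{M,\ell}$:
\begin{enumerate}
\item[(a)] $\langle\mu|e^{H_\pm}|\lambda\rangle$ is the coefficient of $u_\mu$ in $e^{H_\pm}(u_\lambda)$;
\item[(b)] $\langle\lambda|e^{H_-}|\mu\rangle=\langle\lambda^\vee|e^{H_+}|\mu^\vee\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz rule gives $e^{H_\pm}|\lambda\rangle=e^{H_\pm}(u_\lambda)\cdot e^{H_\pm}|\emptyset\rangle$. Among normally ordered semi-infinite monomials with a given tail, the one with consecutive indices has the least degree. Hence $J_k|\emptyset\rangle=0$ for $k>0$, and $u_j|\emptyset\rangle=0$ for $j<0$. This proves the first assertion and (a) for $H_+$.

For $H_-$, only nonnegative indices occur in $e^{H_-}(u_\lambda)$, and every basis vector other than $|\emptyset\rangle$ in $e^{H_-}|\emptyset\rangle$ begins with a nonnegative index. Those vectors therefore contribute only monomials with more than $\ell$ nonnegative indices, and (a) follows.

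Finally, $u_j\mapsto u_{M-j}$ extends to an anti-automorphism of $\Lambda$, since it sends the relation for $(l,m)$ to the relation for $(M-m,M-l)$. It takes $u_\lambda$ to $u_{\lambda^\vee}$ and exchanges $J_k$ with $J_{-k}$. So (b) follows from (a).
\end{proof}

\section{Six-Vertex Models with Charge}\label{model-section}

A vertical edge has spin $+$ (empty) or $-$ (occupied). A horizontal edge is either empty, written $+$, or occupied by a particle with a charge $a\in\Z/n\Z$, written $a$. Table~\ref{vertices} lists the $2n+4$ admissible vertices of \cite[\S8]{Hardt}. For $n=1$ they are the usual six.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\toprule
Vertex & Right & Bottom & Left & Top && Normalized weight\\
\midrule
$\vx{a_1}$ & $+$ & $+$ & $+$ & $+$ && $1$\\
$\vx{b_1}$ & $+$ & $-$ & $+$ & $-$ && $1$\\
$\vx{c_1}$ & $+$ & $-$ & $1$ & $+$ && $\kappa$\\
$\vx{c_2}$ & $0$ & $+$ & $+$ & $-$ && $1$\\
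$\vx{b_2}(0)$ & $0$ & $+$ & $1$ & $+$ && $\zeta$\\
$\vx{a_2}(0)$ & $0$ & $-$ & $1$ & $-$ && $-\tau$\\
$\vx{b_2}(a)$, $a\ne0$ & $a$ & $+$ & $a+1$ & $+$ && $1$\\
$\vx{a_2}(a)$, $a\ne0$ & $a$ & $-$ & $a+1$ & $-$ && $\gamma(a)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The admissible vertices, and the weights of Lemma~\ref{normalize}.}
\label{vertices}
\end{table}

Each row $i=1,2,\dots$ has its own Boltzmann weights in $\C$. We denote a weight by the name of its vertex, and show the row index only when needed. In \cite{Hardt} admissible vertices have nonzero weights. We need this only for $\vx{a_1},\vx{b_1},\vx{c_1},\vx{c_2}$ and the $\vx{b_2}(a)$ with $a\ne0$, so five-vertex models are included. The assumption $\vx{c_1}\vx{c_2}\ne0$ is used only to show that the conditions on the weights are necessary.

For $\lambda,\mu\in P_{M,\ell}$, the model $\Sm_{\lambda/\mu}$ has:
\begin{itemize}
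\item rows $1,\dots,N$ from bottom to top, and columns $0,\dots,M$ from left to right;
\item empty edges along both sides;
\item occupied edges exactly at the parts of $\lambda$ on the bottom, and at the parts of $\mu$ on the top.
\end{itemize}
Its partition function $Z(\Sm_{\lambda/\mu})$ is the sum, over all admissible states, of the product of the vertex weights. The dual model $\Sm^*_{\lambda/\mu}$ uses the left-right mirror images of the vertices in Table~\ref{vertices}, under the same names. It has $\lambda$ on top, $\mu$ on the bottom, and rows numbered downward.

For each row, set $\beta=\prod_{a=1}^{n-1}\big(\vx{b_2}(a)/\vx{a_1}\big)$ and
\begin{equation}\label{parameters}
\zeta=\beta\,\frac{\vx{b_2}(0)}{\vx{a_1}},\qquad
\tau=-\beta\,\frac{\vx{a_2}(0)}{\vx{b_1}},\qquad
\kappa=\beta\,\frac{\vx{c_1}\vx{c_2}}{\vx{a_1}\vx{b_1}},\qquad
\gamma(a)=\frac{\vx{a_1}\vx{a_2}(a)}{\vx{b_1}\vx{b_2}(a)}\quad(a\ne0).
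\end{equation}

\begin{lemma}\label{normalize}
Replacing the weights by the normalized weights of Table~\ref{vertices} divides the partition function by
\[
C=\prod_{i=1}^N\big(\vx{a_1}^{(i)}\big)^{M+1-\ell}\big(\vx{b_1}^{(i)}\big)^{\ell}.
\]
\end{lemma}

\begin{proof}
In each row, $M+1-\ell$ vertices have an empty bottom edge and $\ell$ have an occupied one. Divide their weights by $\vx{a_1}$ and $\vx{b_1}$ respectively. The occupied horizontal edges split into runs with charges $1,2,\dots,n-1,0$. Each run starts at a vertex $\vx{c_1}$, $\vx{b_2}(0)$, or $\vx{a_2}(0)$, and passes through one vertex of each charge $a\ne0$. Move a factor $\vx{b_2}(a)/\vx{a_1}$ from that vertex to the start of the run. Finally, $\vx{c_1}$ and $\vx{c_2}$ occur equally often in each row, so the weight of $\vx{c_2}$ can be moved to $\vx{c_1}$.
\end{proof}

A row satisfies the \emph{$\F$-free fermion condition} if
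\[
\vx{a_1}\vx{a_2}(0)+\vx{b_1}\vx{b_2}(0)=\vx{c_1}\vx{c_2}
\qquad\text{and, when $n\ge2$,}\qquad
\vx{a_1}\vx{a_2}(a)=g(a)\,\vx{b_1}\vx{b_2}(a)\ \text{ for all }a.
\]
In terms of \eqref{parameters}, this says
\begin{equation}\label{FF}
\kappa=\zeta-\tau\qquad\text{and, when $n\ge2$,}\qquad \tau=v\zeta,\quad\gamma(a)=g(a)\ \ (a\ne0).
\end{equation}
A model satisfies the \emph{generalized free fermion condition} if all its rows satisfy the $\F$-free fermion condition for one and the same $\F$. For $\Sm^*$, these conditions refer to the weights of $\Sm^*$ itself.

Now choose scalars $s_k^{(i)}$ for each row, and form $H_\pm$ with $s_k=\sum_{i=1}^Ns_k^{(i)}$. Following \cite[\S4]{Hardt}, we say that $\Sm$ \emph{matches} $e^{H_+}$ if, for all $M$, $N$, and $\ell$, there is a scalar $c$ such that
\[
Z(\Sm_{\lambda/\mu})=c\,\langle\mu|e^{H_+}|\lambda\rangle\qquad\text{for all }\lambda,\mu\in P_{M,\ell}.
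\]
Likewise $\Sm^*$ matches $e^{H_-}$ if $Z(\Sm^*_{\lambda/\mu})=c\,\langle\lambda|e^{H_-}|\mu\rangle$. For partitions of different lengths, both sides vanish.

\begin{theorem}\label{matching}
Let $\F$ be any metaplectic Fock space. The model $\Sm$ matches $e^{H_+}$ on $\F$ if and only if every row satisfies the $\F$-free fermion condition and
\[
s_k^{(i)}=\frac{\zeta_i^k-\tau_i^k}{k}\qquad\text{for all $i$ and $k$}.
\]
In that case $c=C$. The same statement holds for $\Sm^*$ and $e^{H_-}$.
\end{theorem}

\section{Proof of Theorem \ref{matching}}\label{proof-section}

We begin with a single row of normalized weights. Let $T$ be its transfer matrix on $V_{M,\ell}$, so that $\langle\mu|T|\lambda\rangle=Z(\Sm_{\lambda/\mu})$, and write $\phi=\sum_{k\ge1}s_kJ_k$.

\subsection{Sufficiency}

\begin{proposition}\label{sufficiency}
If \eqref{FF} holds and $s_k=(\zeta^k-\tau^k)/k$, then $T=e^\phi$.
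\end{proposition}

Under these hypotheses, define
\[
\tilde u_k=e^\phi(u_k),\qquad w_k=\sum_{r\ge0}\zeta^ru_{k-rn}.
\]
The series in \eqref{auto} for $e^\phi$ is $(1-\tau t)/(1-\zeta t)$, so
\begin{equation}\label{two-bases}
u_k=w_k-\zeta w_{k-n},\qquad \tilde u_k=w_k-\tau w_{k-n}.
\end{equation}
The key point is that \emph{the $w_j$ satisfy the relations \eqref{short}}. Indeed, by \eqref{auto} they are the images of the $u_j$ under the automorphism $\exp\sum_k\zeta^kJ_k/k$.

Take charges in $\{1,\dots,n\}$, so that charge $0$ is now written $n$. To the spin on the edge to the right of column $k$, attach the element
\[
W_k(+)=1,\qquad W_k(a)=w_{k+a-n}.
\]
The index $k+a-n$ is the first column at which the particle on that edge could leave the row. Encode the vertical spins $+$ and $-$ as $0$ and $1$.

\begin{lemma}\label{local}
For every right spin $\alpha$ and bottom spin $\epsilon$,
\[
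W_k(\alpha)\,\tilde u_k^{\,\epsilon}=\sum\wt\cdot u_k^{\delta}\,W_{k-1}(\alpha').
\]
The sum is over the admissible vertices with these two spins, and $\wt$, $\delta$, $\alpha'$ are the weight, top spin, and left spin of the vertex.
\end{lemma}

\begin{proof}
For $0<a<n$, let $j=k+a-n$. By Table~\ref{vertices} and \eqref{FF}, the identities to prove are
\begin{align*}
1&=1, & \tilde u_k&=u_k+(\zeta-\tau)w_{k-n} &&(\alpha=+),\\
w_k&=u_k+\zeta w_{k-n}, & w_k\tilde u_k&=-\tau\,u_kw_{k-n} &&(\alpha=n),\\
w_j&=w_j, & w_j\tilde u_k&=g(a)\,u_kw_j &&(\alpha=a).
\end{align*}
The four with no product are immediate from \eqref{two-bases}. Since $w_k^2=w_{k-n}^2=0$, both $w_k\tilde u_k$ and $-\tau u_kw_{k-n}$ equal $-\tau w_kw_{k-n}$. For the last identity, $k-n<j<k$, so \eqref{short} gives $w_jw_k=g(a)w_kw_j$ and $w_{k-n}w_j=g(-a)w_jw_{k-n}$. Therefore
\[
g(a)\,(w_k-\zeta w_{k-n})\,w_j=w_j\,(w_k-v\zeta w_{k-n})=w_j\tilde u_k.\qedhere
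\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
Let $\epsilon_k$ be the bottom spin in column $k$ determined by $\lambda$. Apply Lemma~\ref{local} for $k=M,M-1,\dots,0$ in turn:
\[
e^\phi(u_\lambda)=W_M(+)\,\tilde u_M^{\,\epsilon_M}\cdots\tilde u_0^{\,\epsilon_0}
=\sum_{\mathfrak s}\wt(\mathfrak s)\,u_M^{\delta_M}\cdots u_0^{\delta_0}\,W_{-1}(\alpha).
\]
Here $\mathfrak s$ runs over the one-row states with bottom boundary $\lambda$ and empty right boundary, the $\delta_k$ are its top spins, and $\alpha$ is its left boundary spin. If $\alpha\ne+$, then $W_{-1}(\alpha)$ is a sum of generators with negative indices. Such a state contributes only normally ordered monomials with a negative last index. So the coefficient of $u_\mu$ is $Z(\Sm_{\lambda/\mu})$, and Lemma~\ref{finite}(a) finishes the proof.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{necessity}
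If $T=e^\phi$ on every $V_{M,\ell}$, then \eqref{FF} holds and $s_k=(\zeta^k-\tau^k)/k$.
\end{proposition}

\begin{proof}
Define $h_r$ by \eqref{auto}. Comparing entries for $\lambda=(rn)$ and $\mu=(0)$ gives $h_r=\kappa\zeta^{r-1}$ for $r\ge1$.

Next compare the three entries below, the last two only for $n\ge2$ and $0<a<n$. A single row has at most one state with given boundary, and this gives the second column. In the last line there is no state, since a particle moving left from column $n+1$ forces an occupied top edge in column $n$.
\[
\begin{array}{cccc}
\toprule
\lambda/\mu & \langle\mu|T|\lambda\rangle & \text{Part of $e^\phi(u_\lambda)$ of degree $|\mu|$} & \langle\mu|e^\phi|\lambda\rangle\\
\midrule
(2n,n)/(n,0) & -\kappa\tau & h_2u_{2n}u_{-n}+h_1^2u_nu_0+h_2u_0u_n & h_1^2-h_2\\[2pt]
(n,n-a)/(n-a,0) & \kappa\gamma(a) & h_1u_nu_{-a}+h_1u_0u_{n-a} & h_1g(a)\\[2pt]
(n+1,n)/(1,0) & 0 & h_2u_{n+1}u_{-n}+h_1^2u_1u_0+h_2u_{1-n}u_n & h_1^2+(v-1)h_2\\
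\bottomrule
\end{array}
\]
In each line only the last monomial needs straightening, and the relations give
\[
u_0u_n=-u_nu_0,\qquad u_0u_{n-a}=g(a)u_{n-a}u_0,\qquad u_{1-n}u_n=g(1)u_nu_{1-n}+(v-1)u_1u_0.
\]
Substitute $h_1=\kappa$ and $h_2=\kappa\zeta$, and divide by $\kappa\ne0$. The three lines become $\kappa=\zeta-\tau$, $\gamma(a)=g(a)$, and $\kappa=(1-v)\zeta$. Together these are \eqref{FF}. It follows that $\sum_rh_rt^r=(1-\tau t)/(1-\zeta t)$, and taking logarithms gives $s_k$.
\end{proof}

\subsection{Several rows and the dual model}

\begin{proof}[Proof of Theorem \ref{matching}]
Let $T_i$ and $\phi_i$ be the operators for row $i$. The mirror image of $\Sm^*$ is $\Sm$ with its rows in reverse order, so Lemma~\ref{normalize} gives
\[
Z(\Sm_{\lambda/\mu})=C\,\langle\mu|T_N\cdots T_1|\lambda\rangle,\qquad
Z(\Sm^*_{\lambda/\mu})=C\,\langle\lambda^\vee|T_1\cdots T_N|\mu^\vee\rangle.
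\]
Each $T_i$ and each $e^{\phi_i}$ is the identity plus terms that lower the degree. Taking $\lambda=\mu$ therefore forces $c=C$. The $\phi_i$ commute, so $\Sm$ matches $e^{H_+}$ exactly when $T_N\cdots T_1=e^{\phi_N}\cdots e^{\phi_1}$ for all $N$. By Lemma~\ref{finite}(b), $\Sm^*$ matches $e^{H_-}$ exactly when $T_1\cdots T_N=e^{\phi_1}\cdots e^{\phi_N}$ for all $N$. Since the factors are invertible, each condition is equivalent to $T_i=e^{\phi_i}$ for all $i$. Now apply Propositions~\ref{sufficiency} and~\ref{necessity}.
\end{proof}

\section{Supersymmetric Schur and LLT Polynomials}\label{LLT-section}

\subsection{The partition function}

In this section, $\lambda$ and $\mu$ are ordinary partitions padded to length $\ell$, and $\rho=(\ell-1,\dots,1,0)$. The supersymmetric LLT polynomial attached to $\F(g)$ is
\[
\G^g_{\lambda/\mu}[\bs x|\bs y]=\Big\langle\mu+\rho\,\Big|\exp\Big(\sum_{k\ge1}\sum_{i=1}^N\frac{x_i^k-y_i^k}{k}J_k\Big)\Big|\,\lambda+\rho\Big\rangle.
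\]
This is the operator form of Lam's polynomials \cite{Lam} that is used, with the twist, in \cite[\S5]{BBBG} and \cite[\S11]{Hardt}. We write $x_i,y_i$ for the $n$th powers that appear there. The supersymmetric Schur function \cite[\S I.5, Example~23]{Macdonald} is
\[
s_{\lambda/\mu}[\bs x|\bs y]=\det\big(h_{\lambda_i-\mu_j-i+j}\big),\qquad\text{where}\quad\sum_rh_rt^r=\prod_i\frac{1+y_it}{1-x_it}.
\]

\begin{theorem}\label{partition-function}
Suppose that every row satisfies the $\F(g)$-free fermion condition, and let $\bar g(a)=g(-a)$. Then
\[
Z(\Sm_{\lambda+\rho/\mu+\rho})=C\cdot\G^g_{\lambda/\mu}[\bs\zeta|\bs\tau],\qquad
Z(\Sm^*_{\lambda+\rho/\mu+\rho})=C\cdot\G^{\bar g}_{\lambda/\mu}[\bs\zeta|\bs\tau].
\]
When $n=1$, both equal $C\cdot s_{\lambda/\mu}[\bs x|\bs y]$, where $x_i=\vx{b_2}^{(i)}/\vx{a_1}^{(i)}$ and $y_i=\vx{a_2}^{(i)}/\vx{b_1}^{(i)}$.
\end{theorem}

\begin{proof}
The first formula is Theorem~\ref{matching}. For the second, reflect $\Sm^*$ in a horizontal line and replace each charge $a$ by $1-a$. The result is a model $\Sm$ of the same shape, with $\vx{c_1}$ and $\vx{c_2}$ exchanged and with $\vx{a_2}(a),\vx{b_2}(a)$ renamed $\vx{a_2}(-a),\vx{b_2}(-a)$. This preserves $C$, $\zeta$, $\tau$, and $\kappa$, and replaces $g$ by $\bar g$.

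When $n=1$, we have $\zeta_i=x_i$ and $\tau_i=-y_i$. The map \eqref{auto} is then an automorphism of an exterior algebra, so its matrix entries are minors of $(h_{i-j})$. The minor for $\lambda+\rho$ and $\mu+\rho$ is $s_{\lambda/\mu}[\bs x|\bs y]$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Which polynomials occur}

For $n=1$ the parameters in Theorem~\ref{partition-function} are unrestricted. For $n\ge2$, condition \eqref{FF} forces $\bs\tau=v\bs\zeta$, and the normalized weights show that every $\bs\zeta$ occurs. So the polynomials obtained are exactly the $\G^g_{\lambda/\mu}[\bs\zeta|v\bs\zeta]$, which are the metaplectic symmetric functions of \cite{BBBG}. The restriction cannot be avoided by a different choice of weights.

\begin{proposition}\label{counterexample}
Let $n\ge2$, and let $x,y\in\C^\times$ be such that $y/x\notin\{1,v,v^2,\dots\}$. The family $\G^g_{\lambda/\mu}[x|y]$, in one pair of variables, is not the family of normalized partition functions of any one-row model with charge. Nor does it come from a generalized free fermionic model with any number of rows.
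\end{proposition}

\begin{proof}
Here $h_1=x-y$ and $h_2=x(x-y)\ne0$. The last line of the table in Proposition~\ref{necessity} gives
\[
\G^g_{(n,n)/(0,0)}[x|y]=h_1^2+(v-1)h_2=(x-y)(vx-y)\ne0,
\]
while a one-row model has no state of this shape.

Suppose an $N$-row generalized free fermionic model, whose Fock space has parameter $v'$, gave this family. The one-particle entries show that its Hamiltonian has the same $h_r$, and the entry above then gives $v'=v$. Hence
\[
\frac{1-yt}{1-xt}=\prod_{i=1}^N\frac{1-v\zeta_it}{1-\zeta_it}.
\]
Letting $t\to\infty$ shows that $y/x$ is a nonnegative power of $v$, a contradiction.
\end{proof}

\begin{remark}
The weights in \cite[\S8]{Hardt} are written with row parameters $x_i,y_i$ and functions $f,h$ of the charge, in such a way that $\gamma(a)=h(a)y_i/(f(a)x_i)$. The proof in \cite[\S10]{Hardt} takes $g=h/f$. The condition $\gamma=g$ then forces $x_i=y_i$, so these two parameters cannot be varied independently. When $x_i=y_i$, the formula for $s_k^{(i)}$ given there agrees with ours.
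\end{remark}

We used $\tau=v\zeta$ only in the last line of Lemma~\ref{local}. Without it, a second particle can enter an occupied horizontal edge. So let each horizontal edge carry a set $S\subseteq\{1,\dots,n\}$ of charges. At an admissible vertex, the right edge is $R$ or $R\cup\{n\}$ and the left edge is $R+1$ or $(R+1)\cup\{1\}$, for some $R\subseteq\{1,\dots,n-1\}$. The presence of $n$ on the right, the presence of $1$ on the left, and the two vertical spins must form one of the six uncharged vertices. With $G=\prod_{a\in R}g(a)$ and $z=v^{|R|}\zeta$, assign the weights
\[
\vx{a_1}=\vx{c_2}=1,\qquad \vx{b_1}=G,\qquad \vx{b_2}=z/G,\qquad \vx{a_2}=-\tau,\qquad \vx{c_1}=z-\tau.
\]
If $\tau=v\zeta$, then $\vx{c_1}=0$ whenever $|R|=1$, and we recover the normalized model with charge.

\begin{proposition}\label{all-LLT}
For all $\bs\zeta,\bs\tau\in\C^N$, the partition function of this model, with the boundary conditions of $\Sm_{\lambda+\rho/\mu+\rho}$, is $\G^g_{\lambda/\mu}[\bs\zeta|\bs\tau]$.
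\end{proposition}

\begin{proof}
Put $W_k(S)=\prod_{a\in S}w_{k+a-n}$, with the indices decreasing, and let $P=W_k(R)$. The right edge corresponds to $P$ or $w_kP$, and the left edge to $P$ or $Pw_{k-n}$. By \eqref{short}, $Pw_k=Gw_kP$ and $\zeta w_{k-n}P=(z/G)Pw_{k-n}$. So \eqref{two-bases} gives
\[
P\tilde u_k=Gu_kP+(z-\tau)Pw_{k-n},\qquad
w_kP=u_kP+\frac zG\,Pw_{k-n},\qquad
w_kP\tilde u_k=-\tau u_kPw_{k-n}.
\]
Together with $P=P$, this is Lemma~\ref{local} for the new weights. For $S\ne\emptyset$, the element $W_{-1}(S)$ involves only negative indices, even after straightening. The proof of Proposition~\ref{sufficiency} therefore applies to each row, and we multiply the rows together.
\end{proof}

Lattice models for all supersymmetric LLT polynomials were first given by Curran, Frechette, Yost-Wolff, Zhang, and Zhang \cite{CFYZZ} and by Gitlin and Keating \cite{GK}; see also Aggarwal, Borodin, and Wheeler \cite{ABW}. Those models also let several particles travel along a row side by side. Proposition~\ref{all-LLT} shows that a model of this kind follows from the same calculation as Theorem~\ref{main}.

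\end{document}
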